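\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\rtwo}{{\mathbb R}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{{\mathbb D}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Hr}{{\mathcal H}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}[section]

\begin{document}

\title[A short proof of the Druet-Thizy theorem]
{Quantification and location of concentration points for Trudinger-Moser nonlinearities\\ A short proof of the Druet-Thizy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Druet and Thizy proved that positive solutions of the planar Trudinger-Moser equation with bounded energy can only blow up as a sum of isolated interior bubbles of comparable heights, with zero weak limit, and they located these bubbles. We give a short and self-contained proof of their theorem. It needs no earlier quantification result, no pointwise gradient estimate, no comparison with a radial solution and no linearized equation. The main point is that a Pohozaev identity on a very small disk gives the mass of a bubble to second order.
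\end{abstract}

\maketitle

\section{Introduction}

This paper is about sequences of smooth solutions of
\begin{equation}\label{eq}
\Delta u_\eps = \lambda_\eps f_\eps u_\eps e^{u_\eps^2} \hbox{ in }\Omega,\quad u_\eps>0\hbox{ in }\Omega,\quad u_\eps=0\hbox{ on }\partial \Omega\,.
\end{equation}
Here $\Omega\subset\rtwo$ is a smooth bounded domain, $\Delta=-\partial_1^2-\partial_2^2$, the $\lambda_\eps$ are positive numbers and the $f_\eps$ are smooth functions such that
\begin{equation}\label{eq-f}
f_\eps\to f_0\hbox{ in }{\mathcal C}^1(\overline\Omega)\hbox{ as }\eps\to0,\hbox{ with }f_0>0\hbox{ in }\overline\Omega\,.
\end{equation}

\smallskip Problem \eqref{eq} describes the positive critical points of $\int_\Omega f_\eps e^{u^2}dx$ at fixed Dirichlet energy. By the work of Trudinger \cite{Trudinger} and Moser \cite{Moser}, this functional is bounded exactly up to the energy $4\pi$, and from this level on compactness may fail. Adimurthi-Struwe \cite{AS} found the rescaling under which a peak converges to a solution of the Liouville equation. Druet \cite{Druet} proved that the energy lost in the weak limit is a multiple of $4\pi$, and Del Pino-Musso-Ruf \cite{DPMR} constructed solutions with several peaks. The complete picture is due to Druet-Thizy \cite{DT}. To state it, we write the Dirichlet Green function of $\Delta$ in $\Omega$ as
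$$\G(x,y)=\frac1{2\pi}\left(\ln\frac1{|x-y|}+\Hr(x,y)\right).$$

\begin{thm}[Druet-Thizy \cite{DT}]\label{mainthm}
Assume \eqref{eq-f}, and let $(u_\eps)$ solve \eqref{eq} and be bounded in $H^1_0(\Omega)$. Along a subsequence, $\lambda_\eps$ has a finite limit $\lambda_0$ and the following holds.

\smallskip If $\lambda_0\ne0$, then $u_\eps$ converges in ${\mathcal C}^2(\overline\Omega)$ to a solution $u_0$ of $\Delta u_0=\lambda_0f_0u_0e^{u_0^2}$ vanishing on $\partial\Omega$.

\smallskip If $\lambda_0=0$, then $u_\eps\rightharpoonup0$ in $H^1_0(\Omega)$ and $\int_\Omega|\nabla u_\eps|^2dx\to4\pi N$ for some integer $N\ge1$. Moreover, there are points $x_{1,\eps},\dots,x_{N,\eps}$ in $\Omega$ such that, for $i=1,\dots,N$:

\smallskip a) $x_{i,\eps}\to z_i$, where $z_1,\dots,z_N$ are distinct points of the open set $\Omega$.

\smallskip b) $u_\eps\to0$ in ${\mathcal C}^2_{loc}(\overline\Omega\setminus{\mathcal S})$, where ${\mathcal S}=\{z_1,\dots,z_N\}$.

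\smallskip c) Both $\gamma_{i,\eps}=u_\eps(x_{i,\eps})$ and $\mu_{i,\eps}^{-2}=\lambda_\eps f_\eps(x_{i,\eps})\gamma_{i,\eps}^2e^{\gamma_{i,\eps}^2}$ tend to $+\infty$, and
$$\gamma_{i,\eps}\bigl(u_\eps(x_{i,\eps}+\mu_{i,\eps}\xi)-\gamma_{i,\eps}\bigr)\to U(\xi)=-\ln\Bigl(1+\frac{|\xi|^2}4\Bigr)\hbox{ in }{\mathcal C}^2_{loc}(\rtwo)\,.$$

d) $\sqrt{\lambda_\eps}\,\gamma_{i,\eps}\to 2/m_i$ for some $m_i\in(0,+\infty)$.

\smallskip e) The points $z_i$ and the numbers $m_i$ solve
\begin{align}
2m_i\nabla_y\Hr(z_i,z_i)+4\pi\sum_{j\ne i}m_j\nabla_y\G(z_j,z_i)+\frac12m_i\frac{\nabla f_0(z_i)}{f_0(z_i)}&=0\,,\label{eq-e1}\\
4\pi\sum_{j\ne i}m_j\G(z_j,z_i)+2m_i\Hr(z_i,z_i)+m_i\ln\frac{f_0(z_i)}{m_i^2}+m_i&=0\,.\label{eq-e2}
\end{align}
\end{thm}

This differs in two details from Theorem 1.2 in the 2017 arXiv version of \cite{DT}. First, the uniform bound on $\nabla^2f_\eps$ assumed there is not needed. Second, the limit in d) is printed there as $2/(m_i\sqrt{f_0(z_i)})$. For d) alone this only renames $m_i$, but the normalization which fits e) is the one above, and it is the one given by the final computation in Section 4 of \cite{DT}. As a check, replacing $(\lambda_\eps,f_\eps)$ by $(\lambda_\eps/c,cf_\eps)$ leaves $u_\eps$ unchanged, and \eqref{eq-e2} then requires the $m_i$ to be multiplied by $\sqrt c$.

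\medskip The proof in \cite{DT} starts from the quantification theorem and the pointwise gradient estimate of \cite{Druet}. It expands the radial solution of the equation, compares $u_\eps$ with it through the linearized Liouville equation, and then excludes clusters and boundary points case by case. Radial comparison is also the main local tool in De Marchis-Malchiodi-Martinazzi-Thizy \cite{DMMT}, in Malchiodi-Martinazzi-Thizy \cite{MMT}, and in the recent energy bounds on simply connected domains of Hu-Wu-Zou \cite{HWZ} and Chen-Luo-Peng-Zhong \cite{CLPZ}. We do without these steps and work with the means of $u_\eps$ on circles. Apart from textbook elliptic and Sobolev estimates, the only result we quote is the classification theorem of Chen-Li \cite{ChenLi}.

\medskip Several ingredients are known, although we prove them again. The selection of the concentration points is that of \cite{AS,Druet}. The boundary estimate uses the moving plane method \cite{GNN,BN} with a Kelvin transform, as in de Figueiredo-Lions-Nussbaum \cite{FLN} and, for the weighted Liouville equation, Ma-Wei \cite{MaWei}. For \eqref{eq}, boundary estimates of this kind are in \cite{MMT} (constant weight) and \cite{CLPZ} (general weight). The use of an $L^1$ bound on $\Delta(u_\eps^2)$ comes from Martinazzi-Struwe \cite{MS}. We write the Pohozaev identity in the symmetrized form of Ohtsuka-Suzuki \cite{OS}. Related identities are applied to normalized measures in \cite{HWZ,CLPZ}, and Pohozaev identities are a familiar tool for showing that concentration points are simple; see \cite{DIP} for the Lane-Emden equation. The idea of comparing the heights of neighbouring bubbles by superharmonicity is taken from \cite{DT}. What we believe to be new is the way the second order expansion is obtained, in Claim \ref{claim-mass}, and the induction of Claim \ref{claim-induction}, which gives sharp upper bounds around all the bubbles before they are known to be isolated.

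\medskip Section \ref{sec-setup} selects the concentration points and outlines the argument. Section \ref{sec-local} studies one bubble, and Section \ref{sec-proof} puts the bubbles together. Appendix A contains the boundary estimate and Appendix B the formulas involving the Green function. The appendices do not depend on the blow up analysis.

\section{Concentration points and sketch of the proof}\label{sec-setup}

From now on we work under the assumptions of Theorem \ref{mainthm} and drop the index $\eps$. Limits are taken as $\eps\to0$, estimates hold for $\eps$ small, and $C,c$ are positive constants independent of $\eps$. We write $\D_a(r)$ for the open disk of center $a$ and radius $r$. Set
$$p=\lambda fe^{u^2}\quad\hbox{and}\quad\rho=up=\Delta u\,.$$
Testing \eqref{eq} with a positive eigenfunction for the first Dirichlet eigenvalue $\lambda_1$ gives
\begin{equation}\label{eq-lambda}
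\lambda\min f\le\lambda_1\le\lambda\max\bigl(fe^{u^2}\bigr)\,.
\end{equation}
So $\lambda$ is bounded, and we may assume that $\lambda\to\lambda_0$. Distinguishing between $u\le1$ and $u\ge1$, we see that $\rho\le C+u^2p$. Therefore
\begin{equation}\label{eq-energy}
\int_\Omega u^2p\,dx=\int_\Omega|\nabla u|^2dx\le C\quad\hbox{and}\quad\int_\Omega\rho\,dx\le C\,.
\end{equation}
By Lemma \ref{lemma-boundary} in Appendix A, we can fix $\delta>0$ such that
\begin{equation}\label{eq-boundary}
u(x)\le C\hbox{ whenever }\dist(x,\partial\Omega)\le2\delta\,.
\end{equation}
We shall use the three integrals
\begin{equation}\label{eq-U}
\int_{\rtwo}e^{2U}d\xi=4\pi\,,\quad\int_{\rtwo}Ue^{2U}d\xi=-4\pi\,,\quad\int_{\rtwo}e^{2U}\ln\frac{|\xi|}2\,d\xi=0\,.
\end{equation}
For the first two, the variable $t=-U$ turns $e^{2U}d\xi$ into $4\pi e^{-t}dt$. For the third, the inversion $\xi\mapsto4\xi/|\xi|^2$ preserves $e^{2U}d\xi$ and changes the sign of the logarithm.

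\begin{prop}[after \cite{AS,Druet}]\label{prop-points}
Along a subsequence, either $u^2p\le C$ in $\Omega$, or there are $N\ge1$ points $x_i$ with $\dist(x_i,\partial\Omega)>2\delta$ such that, setting $\gamma_i=u(x_i)$ and $\mu_i^{-2}=\gamma_i^2p(x_i)$:

\smallskip a) $\gamma_i\to+\infty$, $\mu_i\to0$, and $|x_i-x_j|/\mu_i\to+\infty$ for $j\ne i$.

\smallskip b) $\gamma_i\bigl(u(x_i+\mu_i\xi)-\gamma_i\bigr)\to U(\xi)$ in ${\mathcal C}^2_{loc}(\rtwo)$.

\smallskip c) $d^2u^2p\le C$ in $\Omega$, where $d(x)=\min_i|x-x_i|$.
\end{prop}

\medskip {\it Proof of Proposition \ref{prop-points}} - Suppose that $k\ge0$ points satisfying a) and b) have been chosen. Let $d_k$ be the distance to these points, with $d_0\equiv1$. If $d_k^2u^2p$ is uniformly bounded, we stop. Otherwise its maximum tends to $+\infty$ along a subsequence. We let $x_{k+1}$ be a point where it is attained, and write $\gamma=\gamma_{k+1}$, $\mu=\mu_{k+1}$.

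Then $d_k(x_{k+1})/\mu\to+\infty$. Hence $\mu\to0$, $\gamma\to+\infty$ and, by \eqref{eq-boundary}, $\dist(x_{k+1},\partial\Omega)>2\delta$. For $i\le k$ and $L$ fixed, b) shows that $d_k^2u^2p$ is bounded in $\D_{x_i}(L\mu_i)$, so $|x_{k+1}-x_i|/\mu_i\to+\infty$. Thus a) holds for the $k+1$ points.

By maximality, $u^2e^{u^2}\le(1+o(1))\gamma^2e^{\gamma^2}$ in $\D_{x_{k+1}}(L\mu)$. So $v(\xi)=\gamma(u(x_{k+1}+\mu\xi)-\gamma)$ satisfies $v(0)=0$ and, on compact sets,
$$v\le o(1)\quad\hbox{and}\quad0<\Delta v=\frac{f(x_{k+1}+\mu\xi)}{f(x_{k+1})}\Bigl(1+\frac v{\gamma^2}\Bigr)e^{2v+v^2/\gamma^2}\le1+o(1)\,.$$
By Harnack's inequality and elliptic estimates, a subsequence of $v$ converges in ${\mathcal C}^2_{loc}(\rtwo)$ to a solution of $\Delta V=e^{2V}$ with $V\le V(0)=0$. By \eqref{eq-energy}, $e^{2V}\in L^1(\rtwo)$. The theorem of Chen-Li \cite{ChenLi} states that every ${\mathcal C}^2$ solution of $\Delta V=e^{2V}$ in $\rtwo$ with $e^{2V}\in L^1(\rtwo)$ has the form $\ln\frac{2\beta}{1+\beta^2|\xi-\xi_0|^2}$, with $\beta>0$ and $\xi_0\in\rtwo$. Hence $V=U$, and b) holds for $x_{k+1}$.

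By a), b) and \eqref{eq-U}, $k$ such points give $\int_\Omega u^2p\,dx\ge4\pi k+o(1)$. So the process stops. \hfill $\diamondsuit$

\medskip If $u^2p\le C$, then $\rho\le C$. So $u$ is bounded in ${\mathcal C}^{1}(\overline\Omega)$, and then in ${\mathcal C}^{2,1/2}(\overline\Omega)$. In this case $\lambda_0>0$ by \eqref{eq-lambda}, and the first conclusion of the theorem holds. {\it We assume from now on that the second alternative of Proposition \ref{prop-points} holds.} We must show that $\lambda_0=0$ and prove the second conclusion. Its assertion c) is already known.

We may assume that $x_i\to z_i\in\Omega$; the $z_i$ are not yet known to be distinct. For $0<r\le\delta$, let $\bar u_i(r)$ be the mean of $u$ on $\partial\D_{x_i}(r)$. Then
\begin{equation}\label{eq-flux}
-r\bar u_i'(r)=\frac1{2\pi}\int_{\D_{x_i}(r)}\rho\,dx\quad\hbox{and}\quad\bar u_i(r)=\gamma_i-\frac1{2\pi}\int_{\D_{x_i}(r)}\rho\,\ln\frac r{|x-x_i|}\,dx\,.
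\end{equation}
In particular $\bar u_i$ is decreasing. Since $u$ is bounded in $L^2(\Omega)$, this gives
\begin{equation}\label{eq-solid}
\bar u_i(r)\le\frac1{\pi r^2}\int_{\D_{x_i}(r)}u\,dx\le\frac Cr\,.
\end{equation}
We shall compare $\gamma_i\bar u_i$ with the function
\begin{equation}\label{eq-tau}
\tau_i(r)=\gamma_i^2-\ln\frac{r^2}{4\mu_i^2}=\ln\frac4{\lambda f(x_i)\gamma_i^2r^2}\,.
\end{equation}
We set
$$r_i=\min\Bigl\{\delta,\ \frac12\min_{j\ne i}|x_i-x_j|\Bigr\}\quad\hbox{and}\quad R_i=\gamma_i^8\mu_i\,,$$
with $r_1=\delta$ if $N=1$. Note that $r_i/\mu_i\to+\infty$. We call the index $i$ {\it free} if $R_i\le r_i$ and {\it crowded} otherwise. Passing to a subsequence, we assume that this does not depend on $\eps$ and that each $r_i$ converges.

\medskip The proof is organized around the property
\begin{equation}\tag{$P_i$}
\gamma_i\bar u_i(r)\le\tau_i(r)+1\quad\hbox{for all }r\in(0,\delta]\hbox{ such that }\tau_i(r)\le\tfrac12\gamma_i^2\,.
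\end{equation}
It implies that $\lambda\gamma_i^2\le C$ and that no mass is left outside the core of the bubble. Because $\rho>0$, formula \eqref{eq-flux} reduces it to a lower bound on the mass of $\rho$ near $x_i$. This bound must have relative precision $\gamma_i^{-2}$, since $\ln(\delta/\mu_i)$ can be of order $\gamma_i^2$. For a free index, it comes from the Pohozaev identity in $\D_{x_i}(R_i)$. For a crowded index, the nearest bubble supplies more than enough extra mass. Once all the $(P_i)$ are known, the same Pohozaev identity at a fixed scale separates and locates the points.

\section{Local blow up analysis}\label{sec-local}

We attach to $x_i$ a cell and its inner part,
$$\Omega_i=\bigl\{x:\ |x-x_i|=d(x)\le\delta\bigr\}\quad\hbox{and}\quad I_i=\bigl\{x\in\Omega_i:\ |x-x_i|\le2\mu_ie^{\gamma_i^2/4}\bigr\}\,.$$
The inequality defining $I_i$ means that $\tau_i(|x-x_i|)\ge\frac12\gamma_i^2$. Distinct cells meet in null sets, and $\D_{x_i}(r_i)\subset\Omega_i$. In the proofs of this section the index $i$ is fixed. We take $x_i=0$ and write $\gamma,\mu,\bar u,\tau,R$ for $\gamma_i,\mu_i,\bar u_i,\tau_i,R_i$.

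The first claim shows that it is enough to estimate means.

\begin{claim}\label{claim-mean}
We have $u(x)\le C$ if $d(x)\ge\delta$, and $u(x)^2\le\bar u_i(|x-x_i|)^2+C$ if $x\in\Omega_i\setminus\{x_i\}$.
\end{claim}

\medskip {\it Proof of Claim \ref{claim-mean}} - Let $h=\Delta(u^2)=2u^2p-2|\nabla u|^2$. By \eqref{eq-energy} and c) of Proposition \ref{prop-points},
$$\|h\|_{L^1(\Omega)}\le C\quad\hbox{and}\quad h\le Cd^{-2}\,.$$
Moreover $u(x)^2=\int_\Omega\G(x,y)h(y)\,dy$. If $d(x)\ge\delta$, then $h\le C$ in $\Omega\cap\D_x(\delta/2)$, and \eqref{eq-G} gives $u(x)\le C$.

Now let $x\in\Omega_i$ and $r=|x|>0$, and let $\overline{u^2}(r)$ be the mean of $u^2$ on $\partial\D_0(r)$. By \eqref{eq-G} and \eqref{eq-Gmean},
$$u(x)^2-\overline{u^2}(r)=\frac1{2\pi}\int_\Omega h(y)\ln\frac{\max(r,|y|)}{|x-y|}\,dy+O(1)\,.$$
Outside $\D_x(r/2)$, the quotient lies between $\frac12$ and $3$. Inside, it lies between $2$ and $\frac{2r}{|x-y|}$, and $h\le Cr^{-2}$. So the right-hand side is bounded from above. Finally, the trace Poincar\'e inequality in the disk is scale invariant and gives
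$$\overline{u^2}(r)-\bar u(r)^2=\frac1{2\pi r}\int_{\partial\D_0(r)}\bigl(u-\bar u(r)\bigr)^2d\sigma\le C\int_{\D_0(r)}|\nabla u|^2dx\le C\,.$$
The claim follows. \hfill $\diamondsuit$

\begin{claim}\label{claim-inner}
If $x=x_i+\mu_i\xi\in I_i$, then $u(x)^2-\gamma_i^2\le\frac54U(\xi)+C$.
\end{claim}

\medskip {\it Proof of Claim \ref{claim-inner}} - Let $t(r)=\ln\bigl(1+\frac{r^2}{4\mu^2}\bigr)$, so that $rt'\le2$. Fix $L$ with $\int_{\D_0(L)}e^{2U}d\xi>\frac9{10}\cdot4\pi$. By \eqref{eq-flux} and b) of Proposition \ref{prop-points}, we have $-\gamma r\bar u'\ge\frac95\ge\frac9{10}rt'$ for $L\mu\le r\le\delta$. Since $\bar u\le\gamma$, it follows that
$$0\le\gamma\bar u\le\gamma^2-\tfrac9{10}t+C\quad\hbox{in }(0,\delta]\,.$$
If $r\le2\mu e^{\gamma^2/4}$, then $t\le\frac12\gamma^2+1$, and squaring gives
$$\bar u^2\le\gamma^2-\tfrac95t+\gamma^{-2}t^2+C\le\gamma^2-\tfrac54t+C\,.$$
We conclude with Claim \ref{claim-mean}. \hfill $\diamondsuit$

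\medskip In the variable $\xi$, we therefore have on $I_i$
\begin{equation}\label{eq-dom}
\gamma_i^2p\,dx=\frac f{f(x_i)}\,e^{u^2-\gamma_i^2}\,d\xi\,,\qquad e^{u^2-\gamma_i^2}\le C(1+|\xi|)^{-5/2}\,,\qquad u\le2\gamma_i\,.
\end{equation}
Each fixed $\xi$ corresponds to a point of $I_i$ for $\eps$ small, and at this point $u/\gamma_i\to1$ and $u^2-\gamma_i^2\to2U(\xi)$. So integrals over $I_i$ can be computed by dominated convergence. The rest of the cell is controlled by $(P_i)$.

\begin{claim}\label{claim-outer}
Assume that $(P_i)$ holds. Then:

\smallskip a) $\tau_i\ge-1$ in $(0,\delta]$. In particular, $\lambda\gamma_i^2\le C$.

\smallskip b) $\gamma_i\bar u_i\le2(\tau_i+1)$ in $(0,\delta]$.

\smallskip c) $(1+u^2)p\le C\gamma_i^{-2}|x-x_i|^{-3/2}$ in $\Omega_i\setminus I_i$.
\end{claim}

\medskip {\it Proof of Claim \ref{claim-outer}} - Assertion a) follows from $(P_i)$, from $\bar u>0$ and from \eqref{eq-tau} at $r=\delta$. Assertion b) follows from $(P_i)$ where $\tau\le\frac12\gamma^2$, and from $\bar u\le\gamma$ elsewhere.

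Let $x\in\Omega_i\setminus I_i$ and $r=|x|$, so that $-1\le\tau(r)\le\frac12\gamma^2$. Claim \ref{claim-mean} and $(P_i)$ give
$$u(x)^2\le\gamma^{-2}(\tau+1)^2+C\le\tfrac12\tau+C\,.$$
By \eqref{eq-tau} and a), we have $\lambda\le C\gamma^{-2}r^{-2}e^{-\tau}$ and $e^{-\tau}\le Cr^2$. Hence
$$(1+u^2)p\le C\lambda e^{3u^2/2}\le C\lambda e^{3\tau/4}\le C\gamma^{-2}r^{-2}e^{-\tau/4}\le C\gamma^{-2}r^{-3/2}\,,$$
which is c). \hfill $\diamondsuit$

\medskip We come to the main computation.

\begin{claim}\label{claim-mass}
If $i$ is free, then
$$\int_{\D_{x_i}(R_i)}\rho\,dx=\frac{4\pi}{\gamma_i}\left(1+\frac{1+o(1)}{\gamma_i^2}\right).$$
\end{claim}

\medskip {\it Proof of Claim \ref{claim-mass}} - Let $D=\D_0(R)$. Since $i$ is free, $D\subset I_i$. Set $M=\int_D\rho\,dx$ and $A=\int_Dp\,dx$. By \eqref{eq-dom} and \eqref{eq-U}, $\gamma M\to4\pi$. We establish two relations between $M$ and $A$.

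\medskip {\sc Step 1} - {\it We have $\gamma A-M=(4\pi+o(1))\gamma^{-3}$.}

\medskip {\sc Proof of Step 1} - With $w=u^2-\gamma^2$, we have
$$\gamma^3(\gamma A-M)=\int_{|\xi|<\gamma^8}\frac f{f(0)}\,\gamma(\gamma-u)\,e^w\,d\xi\,.$$
The integrand converges pointwise to $-Ue^{2U}$. Since $\gamma|\gamma-u|\le|w|$ and $w\le C$, it is bounded by $C|w|e^w\le Ce^{9w/10}\le C(1+|\xi|)^{-9/4}$. By \eqref{eq-U}, the integral tends to $4\pi$. \hfill $\spadesuit$

\medskip {\sc Step 2} - {\it We have $M^2=4\pi A+O(\gamma^{-5})$.}

\medskip {\sc Proof of Step 2} - Fix $\chi\in{\mathcal C}^\infty_c(\D_0(1))$ equal to $1$ in $\D_0(\frac12)$. We apply Lemma \ref{lemma-Poho} of Appendix B to $X(x)=\chi(x/R)\,x$. Let $\omega(x)=\frac{|x|}R\one_D(x)$. Then $|\nabla X|\le C$ and $|X|\le CR\omega\le C\omega$. We claim that
\begin{equation}\label{eq-kernel}
\begin{split}
\dv X+X\cdot\nabla\ln f&=2\cdot\one_D+O(\omega)\,,\\
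2\pi K_X(x,y)&=\one_D(x)\one_D(y)+O\bigl(\omega(x)+\omega(y)\bigr)\,.
\end{split}
\end{equation}
The first line holds because $\dv X=2$ in $\D_0(R/2)$ and $\omega\ge\frac12$ in the rest of $D$. In the second line, the terms of \eqref{eq-K} which contain $\Hr$ are $O(\omega(x)+\omega(y))$ by \eqref{eq-G}. It remains to consider the bounded quotient $(X(x)-X(y))\cdot(x-y)/|x-y|^2$. If one of the two points is in $D\setminus\D_0(R/2)$, there is nothing to prove. The quotient equals $1$ if both points are in $\D_0(R/2)$, and $0$ if neither is in $D$. If $x\in\D_0(R/2)$ and $y\notin D$, its modulus is at most $|x|/|x-y|\le2\omega(x)$, and likewise with $x$ and $y$ exchanged. This proves \eqref{eq-kernel}.

Since $\int_\Omega\rho\,dx\le C$, Lemma \ref{lemma-Poho} now gives
$$2A=\frac{M^2}{2\pi}+O\Bigl(\int_D\omega\,(p+\rho)\,dx\Bigr)\,.$$
By \eqref{eq-dom}, the last integral is at most
$$C\gamma^{-1}\int_{|\xi|<\gamma^8}\frac{|\xi|}{\gamma^8}\,(1+|\xi|)^{-5/2}\,d\xi\le C\gamma^{-5}\,.$$
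This proves Step 2. \hfill $\spadesuit$

\medskip Multiplying the relation of Step 2 by $\gamma/(4\pi M)=O(\gamma^2)$ and using Step 1, we get
$$\frac{\gamma M}{4\pi}=1+\frac{\gamma A-M}M+O(\gamma^{-3})=1+\frac{1+o(1)}{\gamma^2}\,,$$
as claimed. \hfill $\diamondsuit$

\begin{claim}\label{claim-free}
If $i$ is free, then $(P_i)$ holds and
\begin{equation}\label{eq-expansion}
\gamma_i\bar u_i(r_i)=\bigl(1+\gamma_i^{-2}\bigr)\tau_i(r_i)-1+o(1)\,.
\end{equation}
\end{claim}

\medskip {\it Proof of Claim \ref{claim-free}} - We keep the notations $D$ and $M$. Let $R\le r\le\delta$. Since $\lambda$ is bounded, we have $0\le\gamma^2-\tau(r)\le2\gamma^2$. In \eqref{eq-flux}, we write $\ln\frac r{|x|}=\frac12(\gamma^2-\tau(r))-\ln\frac{|x|}{2\mu}$ for $x\in D$. This gives
$$\gamma\bar u(r)=\gamma^2-\frac{\gamma M}{4\pi}\bigl(\gamma^2-\tau(r)\bigr)+\frac\gamma{2\pi}\int_D\rho\,\ln\frac{|x|}{2\mu}\,dx-T(r)\,,$$
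where
$$T(r)=\frac\gamma{2\pi}\int_{\D_0(r)\setminus D}\rho\,\ln\frac r{|x|}\,dx\ge0\,.$$
The term with the integral over $D$ tends to $0$ by \eqref{eq-dom} and \eqref{eq-U}. By Claim \ref{claim-mass}, we obtain
\begin{equation}\label{eq-T}
\gamma\bar u(r)=\bigl(1+\gamma^{-2}\bigr)\tau(r)-1-T(r)+o(1)\quad\hbox{uniformly for }R\le r\le\delta\,.
\end{equation}
This implies $(P_i)$, since $\tau(r)\le\frac12\gamma^2$ forces $r\ge R$.

We can now use Claim \ref{claim-outer}. The disk $\D_0(r_i)$ lies in $\Omega_i$, and $\ln\frac{r_i}{|x|}\le\gamma^2$ outside $D$. With \eqref{eq-dom} in $I_i$ and c) of Claim \ref{claim-outer} in $\Omega_i\setminus I_i$, we find
$$T(r_i)\le C\gamma^2\int_{|\xi|\ge\gamma^8}|\xi|^{-5/2}d\xi+\frac C\gamma\int_{\D_0(\delta)}|x|^{-3/2}\ln\frac\delta{|x|}\,dx\le\frac C\gamma\,.$$
So \eqref{eq-expansion} follows from \eqref{eq-T}. \hfill $\diamondsuit$

\section{Proof of Theorem \ref{mainthm}}\label{sec-proof}

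After extracting a subsequence and relabelling, we assume that
$$\gamma_1\ge\gamma_2\ge\dots\ge\gamma_N\quad\hbox{and}\quad\frac{\gamma_N}{\gamma_i}\to\alpha_i\in[0,1]\,.$$
Thus $\alpha_N=1$. If $r_i\to0$, we may also fix an index $j\ne i$, independent of $\eps$, such that $|x_i-x_j|=2r_i$. We call it the {\it neighbour} of $i$.

\begin{claim}\label{claim-induction}
For every $i\in\{1,\dots,N\}$:

\smallskip a) If $i$ is crowded, then $r_i\to0$.

\smallskip b) If $r_i\to0$, the neighbour $j$ of $i$ satisfies $\gamma_j\le C\gamma_i$.

\smallskip c) Property $(P_i)$ holds.
\end{claim}

\medskip {\it Proof of Claim \ref{claim-induction}} - If $i$ is crowded, \eqref{eq-flux} and \eqref{eq-energy} give
$$\bar u_i(r_i)\ge\bar u_i(\mu_i)-C\ln\frac{r_i}{\mu_i}\ge\gamma_i-C\ln\gamma_i\ge\frac{\gamma_i}2\,.$$
With \eqref{eq-solid}, this proves a). Since $\tau_i(r_i)\le\gamma_i^2$, it also gives
\begin{equation}\label{eq-lower}
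\gamma_i\bar u_i(r_i)\ge\tfrac12\tau_i(r_i)-2\,.
\end{equation}
This inequality holds for free indices too, by Claim \ref{claim-free} and a) of Claim \ref{claim-outer}.

We prove b) and c) by induction on $i$. Assume that $(P_j)$ holds for all $j<i$.

\smallskip Let $r_i\to0$ and let $j$ be the neighbour of $i$. If $j>i$, then b) is obvious. If $j<i$, then $(P_j)$ holds, and $\tau_j\le\tau_i+C$ by \eqref{eq-tau} because $\gamma_j\ge\gamma_i$. In particular, by a) of Claim \ref{claim-outer},
$$\tau_i(r_i)\ge\tau_j(\delta)+2\ln\frac\delta{r_i}-C\to+\infty\,.$$
We have $\D_{x_i}(r_i)\subset\D_{x_j}(3r_i)$, and the mean of $\tau_j(|x-x_j|)$ over the larger disk is $\tau_j(3r_i)+1$. So \eqref{eq-solid} and b) of Claim \ref{claim-outer} give
$$\bar u_i(r_i)\le\frac1{\pi r_i^2}\int_{\D_{x_j}(3r_i)}u\,dx\le\frac{18}{\gamma_j}\bigl(\tau_j(3r_i)+2\bigr)\le\frac{18}{\gamma_j}\bigl(\tau_i(r_i)+C\bigr)\,.$$
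Comparing with \eqref{eq-lower}, we get $\gamma_j\le(36+o(1))\gamma_i$. This proves b).

\smallskip By Claim \ref{claim-free}, we need to prove c) only when $i$ is crowded. Then $i$ has a neighbour $j$, and $\gamma_j\le C\gamma_i$. For $L$ fixed, the disks $\D_{x_i}(L\mu_i)$ and $\D_{x_j}(L\mu_j)$ are disjoint and contained in $\D_{x_i}(3r_i)$, by a) of Proposition \ref{prop-points}. Taking $L$ large, we find $c>0$ such that
$$\gamma_i\int_{\D_{x_i}(3r_i)}\rho\,dx\ge\Bigl(1+\frac{\gamma_i}{\gamma_j}\Bigr)\Bigl(\int_{\D_0(L)}e^{2U}d\xi+o(1)\Bigr)\ge4\pi(1+c)\,.$$
Let $r\le\delta$ satisfy $\tau_i(r)\le\frac12\gamma_i^2$. Since $r_i<\gamma_i^8\mu_i$, we have
$$\ln\frac{r^2}{9r_i^2}\ge\gamma_i^2-\tau_i(r)-C\ln\gamma_i>0\,.$$
Integrating the first formula of \eqref{eq-flux} from $3r_i$ to $r$, we obtain
$$\gamma_i\bar u_i(r)\le\gamma_i^2-(1+c)\ln\frac{r^2}{9r_i^2}\le\tau_i(r)-\frac c2\gamma_i^2+C\ln\gamma_i\le\tau_i(r)\,.$$
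So $(P_i)$ holds, and the induction is complete. \hfill $\diamondsuit$

\medskip Claim \ref{claim-outer} now applies to every index. In particular,
\begin{equation}\label{eq-upper}
\lambda\gamma_i^2\le C\hbox{ for all }i,\hbox{ so that }\lambda_0=0\,.
\end{equation}

\begin{claim}\label{claim-measures}
We have $\int_\Omega|\nabla u|^2dx\to4\pi N$, and $u\to0$ weakly in $H^1_0(\Omega)$ and strongly in ${\mathcal C}^2_{loc}(\overline\Omega\setminus{\mathcal S})$. Moreover, as measures on $\overline\Omega$,
\begin{equation}\label{eq-measures}
\gamma_N\,\rho\rightharpoonup4\pi\sum_{i=1}^N\alpha_i\delta_{z_i}\quad\hbox{and}\quad\gamma_N^2\,(p-\lambda f)\rightharpoonup4\pi\sum_{i=1}^N\alpha_i^2\delta_{z_i}\,.
\end{equation}
\end{claim}

\medskip {\it Proof of Claim \ref{claim-measures}} - Note that $p-\lambda f=(1-e^{-u^2})p$. By \eqref{eq-dom} and dominated convergence, the restrictions to $I_i$ of $u^2p$, of $\gamma_i\rho$ and of $\gamma_i^2(p-\lambda f)$ all converge to $4\pi\delta_{z_i}$ as measures.

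On the remaining set $E=\Omega\setminus\bigcup_iI_i$, we have
$$(1+u^2)p\le C\gamma_N^{-2}d^{-3/2}\,.$$
This is c) of Claim \ref{claim-outer} where $d\le\delta$, and it follows from Claim \ref{claim-mean} and \eqref{eq-upper} where $d\ge\delta$. Since $d^{-3/2}$ is bounded in $L^{5/4}(\Omega)$, the integrals of $u^2p$ and of $\gamma_N\rho$ over $E$ tend to $0$. This gives the limit of the energy and the first half of \eqref{eq-measures}.

In particular $\int_\Omega\rho\,dx\to0$, so that $u\to0$ in $L^1(\Omega)$ by \eqref{eq-G}. Being bounded in $H^1_0(\Omega)$, $u$ tends to $0$ weakly in this space and strongly in $L^s(\Omega)$ for all finite $s$. By H\"older's inequality,
$$\gamma_N^2\int_E(p-\lambda f)\,dx\le\gamma_N^2\int_Eu^2p\,dx\le C\int_\Omega u^2d^{-3/2}dx\to0\,.$$
This gives the second half of \eqref{eq-measures}.

Finally, $\rho$ is bounded on compact subsets of $\overline\Omega\setminus{\mathcal S}$ by c) of Proposition \ref{prop-points}. By local elliptic estimates, $u$ is bounded in ${\mathcal C}^1$, and then in ${\mathcal C}^{2,1/2}$, on such sets. So it tends to $0$ in ${\mathcal C}^2$ there. \hfill $\diamondsuit$

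\medskip We draw two consequences from \eqref{eq-measures}. First, suppose that $r_i\to r>0$. Then $|z_j-z_i|\ge2r$ for $j\ne i$. We apply \eqref{eq-Gmean} to $u$ on $\partial\D_{x_i}(r_i)$. The kernel converges uniformly on $\overline\Omega$, so that
\begin{equation}\label{eq-outside}
\gamma_N\bar u_i(r_i)\to2\alpha_i\Bigl(\ln\frac1r+\Hr(z_i,z_i)\Bigr)+4\pi\sum_{j\ne i}\alpha_j\G(z_j,z_i)\,.
\end{equation}

Second, let $X\in{\mathcal C}^\infty_c(\Omega,\rtwo)$ be a fixed vector field which, near each $z\in{\mathcal S}$, has the form $X(x)=X(z)+b_z(x-z)$ with $b_z\in{\mathbb R}$. The kernel $K_X$ of \eqref{eq-K} is bounded. It extends continuously to a neighbourhood of ${\mathcal S}\times{\mathcal S}$, with
$$2\pi K_X(z,z)=b_z-2X(z)\cdot\nabla_y\Hr(z,z)\,.$$
So we can multiply the identity of Lemma \ref{lemma-Poho}, written with $p-\lambda f$, by $\gamma_N^2$ and pass to the limit. This gives
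\begin{equation}\label{eq-limitPoho}
\sum_{i=1}^N\alpha_i^2\bigl(\dv X+X\cdot\nabla\ln f_0\bigr)(z_i)=4\pi\sum_{i,j=1}^N\alpha_i\alpha_jK_X(z_i,z_j)\,.
\end{equation}

\begin{claim}\label{claim-isolated}
The points $z_i$ are distinct, and $c\le\lambda\gamma_i^2\le C$ for all $i$.
\end{claim}

\medskip {\it Proof of Claim \ref{claim-isolated}} - Let $z\in{\mathcal S}$. Take $X(x)=x-z$ near $z$, and $X=0$ near the other points of ${\mathcal S}$. Since $X$ vanishes on ${\mathcal S}$, \eqref{eq-limitPoho} reduces to
$$\sum_{i:\,z_i=z}\alpha_i^2=\Bigl(\sum_{i:\,z_i=z}\alpha_i\Bigr)^2\,.$$
As the $\alpha_i$ are nonnegative, this means that
\begin{equation}\label{eq-simple}
\alpha_i\alpha_j=0\hbox{ whenever }i\ne j\hbox{ and }z_i=z_j\,.
\end{equation}
If $r_N$ tended to $0$, the neighbour $j$ of $N$ would satisfy $z_j=z_N$, and also $\alpha_j>0$ by b) of Claim \ref{claim-induction}. Since $\alpha_N=1$, this would contradict \eqref{eq-simple}. So $r_N$ has a positive limit, and $N$ is free by a) of the same claim.

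By \eqref{eq-outside}, $\gamma_N\bar u_N(r_N)$ is bounded. So $\tau_N(r_N)\le C$ by \eqref{eq-expansion}, which implies $\lambda\gamma_N^2\ge c$. With \eqref{eq-upper}, we get $c\le\lambda\gamma_N^2\le\lambda\gamma_i^2\le C$ for all $i$. Hence all the $\alpha_i$ are positive, and \eqref{eq-simple} shows that the $z_i$ are distinct. \hfill $\diamondsuit$

\medskip Along a subsequence, we can now define $m_i=\lim2/(\sqrt\lambda\,\gamma_i)\in(0,+\infty)$, and we have $\alpha_i=m_i/m_N$. Only assertion e) of Theorem \ref{mainthm} is left.

In \eqref{eq-limitPoho}, take $X$ equal to an arbitrary constant vector near $z_i$ and to $0$ near the other points. We get
$$\alpha_i^2\,\frac{\nabla f_0(z_i)}{f_0(z_i)}=-4\alpha_i^2\nabla_y\Hr(z_i,z_i)-8\pi\alpha_i\sum_{j\ne i}\alpha_j\nabla_y\G(z_j,z_i)\,.$$
After multiplication by $m_N/(2\alpha_i)$, this is \eqref{eq-e1}.

Since the points are distinct, $r_i$ has a limit $r>0$ and $i$ is free. By \eqref{eq-tau}, $\tau_i(r_i)\to\ln\frac{m_i^2}{f_0(z_i)r^2}$. We compute the limit of $\gamma_i\bar u_i(r_i)$ once with \eqref{eq-expansion} and once with \eqref{eq-outside}, and find
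$$\ln\frac{m_i^2}{f_0(z_i)r^2}-1=2\ln\frac1r+2\Hr(z_i,z_i)+4\pi\sum_{j\ne i}\frac{m_j}{m_i}\G(z_j,z_i)\,.$$
This is \eqref{eq-e2}, and Theorem \ref{mainthm} is proved. \hfill $\diamondsuit$

\section{Appendix A - Estimate near the boundary}

We use reflections in circles centered just outside $\Omega$. If the circles are small, the conformal factor of the reflection dominates the variation of the weight. The sources of this argument are given in the introduction.

\begin{lemma}\label{lemma-boundary}
Under the assumptions of Theorem \ref{mainthm}, there is $\delta>0$, independent of $\eps$, such that $u(x)\le C$ whenever $\dist(x,\partial\Omega)\le2\delta$.
\end{lemma}

\medskip {\it Proof of Lemma \ref{lemma-boundary}} - Let $\nu$ be the outer unit normal. We fix $\ell>0$, independent of $\eps$, so small that $2\ell\|\nabla\ln f\|_\infty\le1$ and that, for every $z\in\partial\Omega$, the point $a=z+\ell\nu(z)$ satisfies
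$$\D_a(\ell)\cap\Omega=\emptyset\quad\hbox{and}\quad(x-a)\cdot\nu(x)<0\hbox{ for all }x\in\partial\Omega\hbox{ with }|x-a|\le4\ell\,.$$
This is possible because $\partial\Omega$ is smooth and compact; the scalar product is $-\ell+O(\ell^2)$.

Fix $z$ and take $a$ as the origin. A ray from the origin which has reached $\overline\Omega$ then stays in $\Omega$ up to the radius $4\ell$. On this part of the ray, $|x|^2f(x)$ is nondecreasing. For $\ell<\sigma\le2\ell$ and $x\in\Sigma_\sigma=\Omega\cap\D_0(\sigma)$, set
$$x^\sigma=\frac{\sigma^2x}{|x|^2}\quad\hbox{and}\quad w_\sigma(x)=u(x^\sigma)-u(x)\,.$$
Since $|x|\le|x^\sigma|\le4\ell$, the function $w_\sigma$ is well defined. It is nonnegative on $\partial\Sigma_\sigma$ and positive on $\partial\Omega\cap\D_0(\sigma)$. With the increasing function $g(s)=se^{s^2}$, we have
$$\Delta w_\sigma=\lambda\frac{|x^\sigma|^2}{|x|^2}f(x^\sigma)g\bigl(u(x^\sigma)\bigr)-\lambda fg(u)\ge\lambda f\Bigl(g\bigl(u(x^\sigma)\bigr)-g(u)\Bigr)\ge-\Lambda w_\sigma^-\,.$$
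Here $w_\sigma^-=\max(-w_\sigma,0)$, and $\Lambda>0$ may depend on $\eps$ but not on $\sigma$. We test with $w_\sigma^-$ and use the embedding $W^{1,1}(\rtwo)\subset L^2(\rtwo)$ to get
$$\int_{\Sigma_\sigma}|\nabla w_\sigma^-|^2dx\le\Lambda\int_{\Sigma_\sigma}(w_\sigma^-)^2dx\le C\Lambda\,\bigl|\{w_\sigma<0\}\bigr|\int_{\Sigma_\sigma}|\nabla w_\sigma^-|^2dx\,.$$
So the set $\{w_\sigma<0\}$ is empty as soon as its measure is less than $1/(C\Lambda)$.

For $\eps$ fixed, let $J$ be the set of $\sigma\in(\ell,2\ell]$ such that $w_\sigma\ge0$ in $\Sigma_\sigma$. It is closed in $(\ell,2\ell]$, and it contains all $\sigma$ close to $\ell$ since $|\Sigma_\sigma|\le\pi(\sigma^2-\ell^2)$. Let $\sigma\in J$. Then $w_\sigma$ is superharmonic. Moving towards the origin, one sees that the boundary of each component of $\Sigma_\sigma$ meets $\partial\Omega\cap\D_0(\sigma)$. So $w_\sigma>0$ in $\Sigma_\sigma$ by the strong maximum principle. Consequently $|\{w_{\sigma'}<0\}|\to0$ as $\sigma'\to\sigma$, and $J$ is open in $(\ell,2\ell]$. Thus $J=(\ell,2\ell]$.

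On the ray through $z$, this shows that $s\mapsto u(z-s\nu(z))$ is nondecreasing on $[0,\ell]$. For $0\le s\le\ell/2$, the trace inequality on a line, applied to $u$ extended by $0$, gives
$$\frac\ell2\,u\bigl(z-s\nu(z)\bigr)^2\le\int_0^\ell u\bigl(z-t\nu(z)\bigr)^2dt\le C\|u\|_{H^1(\Omega)}^2\le C\,.$$
The lemma follows with $\delta=\ell/4$. \hfill $\diamondsuit$

\section{Appendix B - The Green function and the Pohozaev identity}

The function $\Hr$ is symmetric and smooth in $\Omega\times\Omega$, and $\Hr(x,\cdot)$ is harmonic with boundary values $\ln|x-\cdot|$. The maximum principle, applied to $\Hr(x,\cdot)$ and to $\nabla_x\Hr(x,\cdot)$, gives
\begin{equation}\label{eq-G}
0<\G(x,y)\le\frac1{2\pi}\ln\frac{\operatorname{diam}\Omega}{|x-y|}\quad\hbox{and}\quad\sup_{x\in F,\ y\in\Omega}\bigl(|\Hr(x,y)|+|\nabla_x\Hr(x,y)|\bigr)<+\infty
\end{equation}
for every compact set $F\subset\Omega$.

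The mean of $\ln|\cdot-y|$ on $\partial\D_a(r)$ is $\ln\max(r,|y-a|)$. So, if $v\in{\mathcal C}^2(\overline\Omega)$ vanishes on $\partial\Omega$ and $\overline{\D_a(r)}\subset\Omega$, Green's representation formula yields
\begin{equation}\label{eq-Gmean}
\frac1{2\pi r}\int_{\partial\D_a(r)}v\,d\sigma=\frac1{2\pi}\int_\Omega\Bigl(\ln\frac1{\max(r,|y-a|)}+\Hr(a,y)\Bigr)\Delta v(y)\,dy\,.
\end{equation}

For $X\in{\mathcal C}^\infty_c(\Omega,\rtwo)$ and $x\ne y$, we set $K_X(x,y)=-X(x)\cdot\nabla_x\G(x,y)-X(y)\cdot\nabla_y\G(x,y)$. Explicitly,
\begin{equation}\label{eq-K}
2\pi K_X(x,y)=\frac{\bigl(X(x)-X(y)\bigr)\cdot(x-y)}{|x-y|^2}-X(x)\cdot\nabla_x\Hr(x,y)-X(y)\cdot\nabla_y\Hr(x,y)\,.
\end{equation}
By \eqref{eq-G}, this kernel is bounded in $\Omega\times\Omega$.

\begin{lemma}\label{lemma-Poho}
Let $u$ solve \eqref{eq}, and let $p=\lambda fe^{u^2}$ and $\rho=up$. For every $X\in{\mathcal C}^\infty_c(\Omega,\rtwo)$,
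$$\int_\Omega p\,\bigl(\dv X+X\cdot\nabla\ln f\bigr)dx=\int_\Omega\int_\Omega K_X(x,y)\rho(x)\rho(y)\,dx\,dy\,.$$
The identity remains true if $p$ is replaced by $p-\lambda f$ on the left.
\end{lemma}

\medskip {\it Proof of Lemma \ref{lemma-Poho}} - We have $\nabla p=p\nabla\ln f+2\rho\nabla u$ and $\int_\Omega\dv(pX)\,dx=0$. So the left-hand side equals
$$-2\int_\Omega\rho\,X\cdot\nabla u\,dx=-2\int_\Omega\int_\Omega X(x)\cdot\nabla_x\G(x,y)\,\rho(x)\rho(y)\,dx\,dy\,.$$
Symmetrizing in $x$ and $y$ gives the identity. The last assertion follows from $\int_\Omega\dv(fX)\,dx=0$. \hfill $\diamondsuit$

\end{document}
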